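\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\A}{\mathcal A}
\newcommand{\bT}{\mathbf T}
\newcommand{\be}{\mathbf e}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Failure of rational dilation]{Unbounded Failure of Rational Dilation on the Tetrablock, and Failure on Every Bounded Domain of Dimension at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct commuting triples of nilpotent matrices for which the closed tetrablock is a spectral set, while the spectral inequality for $k\times k$ matrix polynomials fails by a factor $c\sqrt k$. Hence some tetrablock contraction is not even similar to a triple with a rational dilation. We also prove that rational dilation fails, already for $6\times6$ matrices, on every compact subset of $\C^m$, $m\ge3$, with nonempty interior. On the tetrablock the least size of a counterexample is three.
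\end{abstract}

\maketitle

For a single contraction, von Neumann's inequality \cite{vN} is accompanied by a unitary dilation \cite{SzN}. The rational dilation problem asks on which compact sets a scalar inequality similarly forces a normal dilation. We begin with the terminology of Arveson \cite{Arv}.

Let $\Omega\subseteq\C^m$ be compact, and let $\Rat(\Omega)$ be the algebra of quotients of polynomials whose denominators have no zero on $\Omega$. For a matrix $F$ over $\Rat(\Omega)$, put $\|F\|_\Omega=\sup_{z\in\Omega}\|F(z)\|$. The joint spectrum $\operatorname{sp}(\bT)$ of a commuting tuple $\bT$ of Hilbert space operators consists of those $w$ with $p(w)\in\sigma(p(\bT))$ for all polynomials $p$. If $\operatorname{sp}(\bT)\subseteq\Omega$, we set
\[
K_k(\bT)=\sup\{\|F(\bT)\|:F\in M_k(\Rat(\Omega)),\ \|F\|_\Omega\le1\}.
\]
Then $\Omega$ is a \emph{spectral set} for $\bT$ if $K_1(\bT)=1$, and a \emph{complete spectral set} if $K_k(\bT)=1$ for all $k$. By Arveson's theorem, the latter is equivalent to the existence of a \emph{rational dilation}. This is a commuting normal tuple $\mathbf N$, with spectrum in the Shilov boundary, such that $f(\mathbf N)$ compresses to $f(\bT)$ for every $f\in\Rat(\Omega)$. A tuple that is merely similar to one with a rational dilation still satisfies $\sup_kK_k(\bT)<\infty$.

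Rational dilation \emph{holds} on $\Omega$ if $\Omega$ is a complete spectral set whenever it is a spectral set. This is so for the disc, the annulus \cite{Ag85}, the bidisc \cite{Ando} and the symmetrized bidisc \cite{AY}. It fails for triply connected planar domains \cite{AHR,DM}, for the tridisc \cite{Par}, for unit balls of norms in dimension at least three \cite{Pau,Pis03}, and for strongly pseudoconvex domains in several variables \cite{Mey}.

The tetrablock of Abouhajar, White and Young \cite{AWY} is
\[
\E=\{x\in\C^3:1-x_1z-x_2w+x_3zw\ne0\text{ whenever }|z|,|w|\le1\}.
\]
A triple having $\Eb$ as a spectral set is called a \emph{tetrablock contraction} \cite{Bha}. After the work in \cite{Pal15,BS} had left the dilation problem for these triples open, Mandal and Ray \cite{MR} solved it negatively. They computed the cotangent operator space of $\Eb$ at the origin and deduced that there is a matrix counterexample, of unspecified size. Failure has since been proved for two kinds of generalized tetrablocks \cite{GMPP1,GMPP2} and for the hexablock and the pentablock \cite{PT}. For symmetrized polydiscs, see the approach through fundamental operators in \cite{Pal17}.

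The counterexamples in \cite{MR,GMPP1,GMPP2,PT} are \emph{Parrott tuples}
\begin{equation}\label{eq:parrott}
T_l=\begin{pmatrix}w_lI&A_l\\0&w_lI\end{pmatrix},\qquad 1\le l\le m,\quad w\in\Int\Omega .
\end{equation}
A similarity makes the corners $A_l$ as small as we please, so every such tuple is similar to one with a rational dilation. These examples therefore leave open whether the failure on the tetrablock is only by a bounded factor. Our main result shows that it is not.

\begin{thm}\label{thm:A}
There is an absolute constant $c_0>0$ such that, for every $k\ge1$, some tetrablock contraction $\bT$ consisting of nilpotent matrices satisfies
\[
K_k(\bT)\ge c_0\sqrt k .
\]
Consequently there is a single tetrablock contraction satisfying this inequality for all $k$. It is not similar to any triple having a rational dilation.
\end{thm}

Our second result extends the theorem of \cite{MR} from the tetrablock to arbitrary sets, and bounds the size of the matrices.

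\begin{thm}\label{thm:B}
Let $m\ge3$, let $\Omega\subseteq\C^m$ be compact, and let $w\in\Int\Omega$. There are $A_1,\dots,A_m\in M_3$ such that the tuple \eqref{eq:parrott} has $\Omega$ as a spectral set and $K_3(\bT)\ge2/\sqrt3$. Thus rational dilation fails on every compact subset of $\C^m$, $m\ge3$, with nonempty interior. With $A_l\in M_{2^m}$ one can have $K_{2^m}(\bT)\ge\sqrt m/2$.
\end{thm}

By And\^o's theorem, the sets $\overline{\mathbb D}^{\,2}$ and $\overline{\mathbb D}^{\,2}\times\{0\}$ show that neither the restriction on $m$ nor the one on the interior can be dropped. On the tetrablock we also find the least possible size. Write $e_{ij}$ for the matrix units of $M_3$.

\begin{thm}\label{thm:C}
The triple $\bT=(\tfrac{\sqrt3}{2}e_{13},\tfrac12e_{12},\tfrac12e_{12})$ is a tetrablock contraction with $K_2(\bT)\ge3/(2\sqrt2)>1$. Every tetrablock contraction on a space of dimension at most two has a rational dilation.
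\end{thm}

The proof of Theorem \ref{thm:A} has three steps.
\begin{itemize}
\item[(i)] We pass to the tube over the light cone in $\R^3$, which is a branched double cover of $\E$. The cone has infinitely many extreme rays. We join two fixed sets of frequencies by thin channels along $n$ of these rays, and attach a matrix $B_j$ to the $j$th channel. This gives a homomorphism that imitates a Parrott tuple in $n$ variables.
\item[(ii)] We prove that this homomorphism is contractive after a similarity whose condition number does not depend on $n$. This is the main point. It rests on the orthogonality of different channels with respect to every positive pluriharmonic weight.
\item[(iii)] We test the homomorphism on a matrix function built from the $B_j$, and return to the tetrablock and to finite dimensions.
\end{itemize}
The device of separating boundedness from complete boundedness by a Hilbertian family of matrices in an off-diagonal corner comes from Pisier's solution of the Halmos problem \cite{Pis97}. Theorem \ref{thm:B} uses the Parrott homomorphisms of Misra and Paulsen \cite{Mis,Pau}. Its proof adapts the comparison with Euclidean space by which Paulsen and Pisier \cite{Pau,Pis03} showed that $\operatorname{MIN}\ne\operatorname{MAX}$. We apply the determinant argument of John \cite{John} to maps into the ball, so that no cotangent space has to be computed.

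We do not know whether the conclusion of Theorem \ref{thm:A} holds for all the sets in Theorem \ref{thm:B}. For the tridisc this is related to the open problem of von Neumann's inequality up to a constant; see \cite{HW}. We also do not determine the largest possible growth of $K_k$ on the tetrablock, which lies between $c_0\sqrt k$ and the trivial bound $k$.

Section \ref{sec:prelim} collects preliminary facts. Section \ref{sec:tube} carries out steps (i) and (ii), and Section \ref{sec:tetra} proves Theorem \ref{thm:A}. Section \ref{sec:parrott}, which is independent of these two, proves Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries and notations}\label{sec:prelim}

Euclidean norms are written $|\cdot|$, and inner products are linear in the first variable. The letter $C$ denotes an absolute constant, which may change from line to line.

\subsection{The tetrablock}
Let $\mathcal R=\{W\in M_2:W=W^{t},\ \|W\|<1\}$ and $q(W)=(W_{11},W_{22},\det W)$.

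\begin{fact}\label{fact:E}
\begin{itemize}
\item[(a)] $q(\mathcal R)=\E$ \cite[Theorem 2.2]{AWY}.
\item[(b)] $\Eb$ is polynomially convex \cite[Theorem 2.9]{AWY}. Hence a commuting triple is a tetrablock contraction as soon as $\|p(\bT)\|\le\|p\|_{\Eb}$ for all polynomials $p$ \cite[Lemma 3.3]{Bha}.
\item[(c)] The Shilov boundary of $\Eb$ is $\{(z,\lambda\bar z,\lambda):|z|\le1,\ \lambda\in\T\}$ \cite[Theorem 7.1]{AWY}.
\end{itemize}
\end{fact}

\subsection{Hilbertian families of matrices}
Call real matrices $B_1,\dots,B_n\in M_k$ a \emph{Hilbertian family} if
\begin{equation}\label{eq:hilb}
\Big\|\sum_jb_jB_j\Big\|\le|b|\qquad(b\in\C^n).
\end{equation}
Put $s(B)=\|\sum_jB_j\otimes B_j\|$. The following examples are standard. The last is a random sign estimate of the kind used in \cite{Var}.

\begin{lem}\label{lem:families}
There are Hilbertian families with
\begin{itemize}
\item[(a)] $n=k=3$ and $s(B)\ge2$;
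\item[(b)] $n$ arbitrary, $k=2^n$ and $s(B)\ge n/2$;
\item[(c)] $n=k$ arbitrary and $s(B)\ge k/1024$.
\end{itemize}
\end{lem}

\begin{proof}
Testing on the vector $\sum_pe_p\otimes e_p$ gives $s(B)\ge k^{-1}\sum_{j,p,r}(B_j)_{pr}^2$. For (a) take $B_jv=e_j\times v$ on $\C^3$. For (b) take $B_jv=e_j\wedge v$ on the exterior algebra of $\C^n$.

For (c), let $X_1,\dots,X_k\in M_k$ have independent random signs as entries. For fixed unit vectors $b,u,v\in\C^k$, Hoeffding's inequality shows that $|\sum_jb_j\langle X_ju,v\rangle|>8\sqrt k$ with probability at most $4e^{-16k}$. The unit sphere of $\C^k$ has a $\frac14$-net with at most $9^{2k}$ points, and $4\cdot9^{6k}e^{-16k}<1$. So for some choice of signs the trilinear form is bounded by $8\sqrt k$ on the net, and hence by $32\sqrt k$ on all unit vectors. Take $B_j=X_j/(32\sqrt k)$.
\end{proof}

\subsection{The tube over the light cone}
Let
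\[
\Lambda=\{\xi=(\xi_0,\xi')\in\R\times\R^2:\xi_0\ge|\xi'|\},\qquad \be=(1,0,0).
\]
The cone $\Lambda$ is self-dual. Write $\xi\le\eta$ if $\eta-\xi\in\Lambda$. Two sets are \emph{incomparable} if no point of one is comparable with a point of the other. A set $U$ is \emph{order convex} if $\xi\le\eta\le\tilde\xi$ and $\xi,\tilde\xi\in U$ imply $\eta\in U$.

Let $\mathcal S=\R^3+i\Int\Lambda$. Let $\A$ be the algebra of bounded continuous functions on $\overline{\mathcal S}$ that are holomorphic in $\mathcal S$, with the supremum norm. Each $f\in\A$ acts on $L^2(\R^3)$ by multiplication, and we put $f^+(x)=f(x+i\be)$.

For a Borel set $S\subseteq\R^3$, let $L^2[S]$ be the space of $u\in L^2(\R^3)$ whose Fourier transform vanishes off $S$, and let $P_S$ be the projection onto it. When $S$ is bounded, the Fourier multiplier $D$ with symbol $e^{\xi_0}$ is a positive invertible operator on $L^2[S]$. Finally, set $\omega(x)=(1+|x|)^{-6}$. Then $\omega*\omega\le C\omega$.

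\begin{lem}\label{lem:tube}
Let $f\in\A$.
\begin{itemize}
\item[(a)] If $S+\Lambda\subseteq S$, then $fL^2[S]\subseteq L^2[S]$.
\item[(b)] If $S$ is bounded, then $D^{-1}P_SfD=P_Sf^+$ on $L^2[S]$.
\item[(c)] $f^+=Q*f$ on $\R^3$, where $Q$ is a fixed probability density with $\omega\le CQ$.
\end{itemize}
\end{lem}

\begin{proof}
Fix linearly independent $y_1,y_2,y_3\in\Int\Lambda$ with sum $\be$. Suppose first that $f$ also lies in the Hardy space $H^2(\mathcal S)$. By the Paley--Wiener theorem \cite[Chapter III, Theorem 3.1]{SW}, $\hat f$ vanishes off $\Lambda$ and $\widehat{f^+}=e^{-\xi_0}\hat f$. Writing multiplication as convolution on the Fourier side gives (a) and (b). A general $f$ is the bounded pointwise limit, as $t\downarrow0$, of the functions $f(\zeta)\prod_l(1-it\,y_l\cdot\zeta)^{-1}\in H^2(\mathcal S)$. So (a) and (b) hold for it too.

For (c), apply the Poisson formula of the half-plane successively in the directions $y_1,y_2,y_3$. The resulting kernel $Q(\sum_lt_ly_l)$ is a positive multiple of $\prod_l(1+t_l^2)^{-1}$.
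\end{proof}

We record two consequences of (a), for $\sigma$-compact sets of frequencies. First, if $S_1,S_2$ are incomparable and $u_i\in L^2[S_i]\otimes\C^k$, then
\begin{equation}\label{eq:orth}
\int_{\R^3}\langle u_1,u_2\rangle\,\re f\,dx=0\qquad(f\in\A).
\end{equation}
Indeed, $S_1+\Lambda$ misses $S_2$, and $S_2+\Lambda$ misses $S_1$.

Second, if $U$ is order convex, then $f\mapsto P_Uf|_{L^2[U]}$ is a unital homomorphism. Indeed, both $U+\Lambda$ and $(U+\Lambda)\setminus U$ are stable under addition of $\Lambda$. So $L^2[U]$ is the orthogonal difference of two invariant subspaces, and compression to such a space is multiplicative \cite{Sar}.

\section{Construction of a contractive homomorphism on the tube}\label{sec:tube}

Throughout this section $B_1,\dots,B_n\in M_k$ is a Hilbertian family. No constant $C$ will depend on this family, or on the parameters $R$ and $\delta$ chosen below.

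\subsection{The sets of frequencies}
Let $\iota(\xi_0,\xi_1,\xi_2)=(\xi_0,\xi_1,-\xi_2)$. Choose distinct unit vectors $\theta_1,\dots,\theta_n\in\R^2$ with positive second coordinates, and put $v_j=R(1,\theta_j)$. Here $R>2$ is so large that the $2n$ points $v_j,\iota v_j$ are at mutual distance greater than $4$. All these points lie in $\Lambda$ and have first coordinate $R$. For $0<\delta<1$, define $a_j=v_j+\delta\be$ and
\begin{align*}
V&=\{\xi\in\Lambda:\xi_0\le1\},\\
S_j&=\{\xi\in\Lambda\cap(a_j-\Lambda):1<\xi_0<R+\delta-1\}.
\end{align*}
Note that $a_j-S_j=S_j$. The sets $V$, $S_j$ and $a_j-V$ occupy consecutive disjoint ranges of $\xi_0$.

\begin{lem}\label{lem:sets}
Each set $U_j=V\cup S_j\cup(a_j-V)$ is order convex. If $\delta$ is small enough, the sets $S_1,\dots,S_n$ are pairwise incomparable.
\end{lem}

\begin{proof}
Let $\xi\le\eta\le\tilde\xi$ with $\xi,\tilde\xi\in U_j$. If $\eta_0\le1$, then $\xi\in V$, and so $\eta\in V$. Symmetrically, $\eta_0\ge R+\delta-1$ gives $\eta\in a_j-V$. In the remaining case $\xi\in V\cup S_j\subseteq\Lambda$ and $\tilde\xi\in S_j\cup(a_j-V)\subseteq a_j-\Lambda$. Hence $\eta\in S_j$.

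The set $S_j$ lies in the compact set $\{\xi:0\le\xi\le v_j+\delta\be,\ \xi_0\ge1\}$. As $\delta\downarrow0$, these compact sets decrease to the segment $\{t(1,\theta_j):1\le t\le R\}$, because $v_j$ spans an extreme ray of $\Lambda$. For $j\ne l$ and $s,t\ge1$,
\[
(t-s)^2-|t\theta_j-s\theta_l|^2=-2st(1-\theta_j\cdot\theta_l)<0 .
\]
So the limiting segments are pairwise incomparable. Since $\Lambda\cup(-\Lambda)$ is closed, compactness gives the assertion.
\end{proof}

We fix such a $\delta$ and write $\chi_j(x)=e^{ia_j\cdot x}$.

\subsection{The homomorphism}
Identify $L^2[a_j-V]$ with $L^2[-V]$ through multiplication by $\bar\chi_j$. By Lemmas \ref{lem:tube} and \ref{lem:sets}, compression to $L^2[U_j]$ is a unital homomorphism of $\A$. On $L^2[V]\oplus L^2[S_j]\oplus L^2[-V]$ it has the form
\begin{equation}\label{eq:onechannel}
\begin{pmatrix}\alpha&0&0\\ \beta_j&\gamma_j&0\\ \tau_j&\beta_j'&\alpha'\end{pmatrix}(f)
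=\begin{pmatrix}P_Vf&0&0\\ P_{S_j}f&P_{S_j}f&0\\ P_{-V}\bar\chi_jf&P_{-V}\bar\chi_jf&P_{-V}f\end{pmatrix}.
\end{equation}
The blocks $\alpha$ and $\alpha'$ do not depend on $j$. We glue these $n$ homomorphisms along them. On
\[
\mathcal H=\Big(L^2[V]\oplus\bigoplus_{j=1}^nL^2[S_j]\oplus L^2[-V]\Big)\otimes\C^k
\]
define
\[
\pi_0=\begin{pmatrix}\alpha\otimes I&0&0\\ (\beta_j\otimes I)_j&\bigoplus_j\gamma_j\otimes I&0\\ \sum_j\tau_j\otimes B_j&(\beta_j'\otimes B_j)_j&\alpha'\otimes I\end{pmatrix},
\]
where the $(2,1)$ entry is a column and the $(3,2)$ entry is a row.

The map $\pi_0$ is a unital homomorphism. For example, the $(3,1)$ entry of $\pi_0(f_1)\pi_0(f_2)$ is
\[
\sum_j\big(\tau_j(f_1)\alpha(f_2)+\beta_j'(f_1)\beta_j(f_2)+\alpha'(f_1)\tau_j(f_2)\big)\otimes B_j .
\]
This equals $\sum_j\tau_j(f_1f_2)\otimes B_j$, because \eqref{eq:onechannel} is multiplicative. The other entries are checked in the same way.

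For $0<\varepsilon\le1$ we now put
\begin{equation}\label{eq:pi}
\pi(f)=Y^{-1}\pi_0(f)Y,\qquad Y=\operatorname{diag}(\varepsilon D,\ I,\ \varepsilon^{-1}D).
\end{equation}
A uniformly bounded sequence in $\A$ that converges pointwise on $\R^3$ to some $f\in\A$ is carried by $\pi$ to a sequence converging strongly to $\pi(f)$.

\subsection{Contractivity}
Fix a nonzero even Schwartz function $\psi$ whose Fourier transform is supported in the unit ball, and let $\kappa=\omega*|\psi|^2$. Then $C^{-1}\omega\le\kappa\le C\omega$. The lower bound follows from $\omega(x-s)\ge\omega(x)\omega(s)$.

In the next two lemmas $f\in\A$ satisfies $\mu:=\re f\ge0$ on $\R^3$. We write $\mu^+=\re f^+=Q*\mu$.

\begin{lem}\label{lem:damping}
Let $g\in L^2[S]\otimes\C^k$, where $S=V$ or $S=-V$, and let $\tilde g=Dg$ or $\tilde g=D^{-1}g$. Then
\[
\int|\tilde g|^2(\mu+\kappa*\mu)\le C\int|g|^2\mu^+ .
\]
\end{lem}

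\begin{proof}
We have $\tilde g=\varphi*g$, where $\varphi$ is a fixed Schwartz function whose multiplier equals $e^{\pm\xi_0}$ on $V\cup(-V)$. The Cauchy--Schwarz inequality gives $|\tilde g|^2\le C\,\omega*|g|^2$. The left side is therefore at most $C\int|g|^2\,(\omega+\omega*\kappa)*\mu$. Now use $\omega+\omega*\kappa\le C\omega\le CQ$.
\end{proof}

The next lemma is the only place where the full strength of \eqref{eq:hilb} is needed for contractivity.

\begin{lem}\label{lem:corner}
For $g\in L^2[V]\otimes\C^k$ and $h\in L^2[-V]\otimes\C^k$,
\[
\Big|\sum_j\int\bar\chi_j\langle B_jg,h\rangle\,\mu\Big|\le C\int|g|\,|h|\,(\kappa*\mu).
\]
\end{lem}

\begin{proof}
The integrable function $\langle B_jg,h\rangle$ has its Fourier transform supported in $V+V\subseteq\{|\xi|\le3\}$. Fix an even Schwartz function $\phi$ whose multiplier is $1$ on this ball. Convolution with $\phi$ leaves $\langle B_jg,h\rangle$ unchanged. The sum to be estimated therefore equals
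\begin{equation}\label{eq:smoothed}
\int\Big\langle\sum_jb_j(x)B_j\,g(x),h(x)\Big\rangle\,dx,\qquad b_j=\phi*(\bar\chi_j\mu).
\end{equation}

Fix $x$, and consider the positive measure $d\nu(t)=\kappa(x-t)\mu(t)\,dt$, whose mass is $(\kappa*\mu)(x)$. We claim that $\chi_1,\dots,\chi_n$ are orthogonal in $L^2(\nu)$. For $j\ne l$,
\[
\int\chi_j\bar\chi_l\,d\nu=\int\omega(s)\int\chi_j(t)\psi(x-s-t)\,\overline{\chi_l(t)\psi(x-s-t)}\,\mu(t)\,dt\,ds .
\]
The two factors in the inner integral have Fourier transforms supported in the closed unit balls about $a_j$ and $a_l$. A difference $\xi$ of points of these balls has $|\xi_0|\le2<|\xi'|$, so the balls are incomparable. The inner integral vanishes by \eqref{eq:orth}, which proves the claim.

Now $b_j(x)$ is the inner product in $L^2(\nu)$ of $(\phi/\kappa)(x-\cdot)$ with $\chi_j$. We have $|\phi/\kappa|\le C$, and each $\chi_j$ has squared norm $(\kappa*\mu)(x)$. Bessel's inequality gives
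\[
\sum_j|b_j(x)|^2\le C\,(\kappa*\mu)(x)^2 .
\]
By \eqref{eq:hilb}, $\|\sum_jb_j(x)B_j\|\le C(\kappa*\mu)(x)$. Insert this in \eqref{eq:smoothed}.
\end{proof}

\begin{thm}\label{thm:contractive}
There is an absolute constant $\varepsilon\in(0,1]$ for which the homomorphism $\pi$ in \eqref{eq:pi} is contractive.
\end{thm}

\begin{proof}
Let $f\in\A$ have $\mu=\re f\ge0$. We show that $\re\pi(f)\ge0$. Take $u=(g,(u_j)_j,h)\in\mathcal H$, and put $\tilde g=Dg$, $\tilde h=D^{-1}h$ and
\[
N_1^2=\int|g|^2\mu^+,\qquad N_2^2=\sum_j\int|u_j|^2\mu,\qquad N_3^2=\int|h|^2\mu^+ .
\]

\textbf{The quadratic form.} By Lemma \ref{lem:tube}(b), the diagonal blocks of $\pi(f)$ contribute $N_1^2+N_2^2+N_3^2$ to $\re\langle\pi(f)u,u\rangle$. The remaining blocks contribute the real part of
\[
\varepsilon\sum_j\int f\langle\tilde g,u_j\rangle+\varepsilon\sum_j\int f\bar\chi_j\langle B_ju_j,\tilde h\rangle+\varepsilon^2\sum_j\int f\bar\chi_j\langle B_j\tilde g,\tilde h\rangle .
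\]
Each integral here vanishes when $f$ is replaced by $\bar f$, because \eqref{eq:onechannel} is lower triangular. So we may replace $f$ by $f+\bar f=2\mu$. This gives
\begin{equation}\label{eq:form}
\re\langle\pi(f)u,u\rangle=N_1^2+N_2^2+N_3^2+2\re(\varepsilon I_1+\varepsilon I_2+\varepsilon^2I_3),
\end{equation}
where
\[
I_1=\int\Big\langle\tilde g,\sum_ju_j\Big\rangle\mu,\qquad
I_2=\int\Big\langle\sum_j\bar\chi_jB_ju_j,\tilde h\Big\rangle\mu,\qquad
I_3=\sum_j\int\bar\chi_j\langle B_j\tilde g,\tilde h\rangle\mu .
\]

\textbf{The cross terms.} The sets $S_j$ are pairwise incomparable, so $\int|\sum_ju_j|^2\mu=N_2^2$ by \eqref{eq:orth}. Lemma \ref{lem:damping} then gives $|I_1|\le CN_1N_2$.

The function $\bar\chi_jB_ju_j$ has its frequencies in $S_j-a_j=-S_j$. These sets are also pairwise incomparable, and $\|B_j\|\le1$. Hence $\int|\sum_j\bar\chi_jB_ju_j|^2\mu\le N_2^2$, and $|I_2|\le CN_2N_3$.

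Finally, Lemma \ref{lem:corner}, the Cauchy--Schwarz inequality and Lemma \ref{lem:damping} give $|I_3|\le CN_1N_3$.

\textbf{Conclusion.} The right side of \eqref{eq:form} is at least $(1-C\varepsilon)(N_1^2+N_2^2+N_3^2)$. Fix $\varepsilon$ with $C\varepsilon\le1$. Then $\re\pi(f)\ge0$ whenever $\re f\ge0$.

Now let $f\in\A$ have norm less than $1$, and put $X=\pi(f)$. The function $(1+f)/(1-f)$ lies in $\A$ and has positive real part. Therefore
\[
I-X^*X=(I-X)^*\,\re\pi\Big(\frac{1+f}{1-f}\Big)\,(I-X)\ge0 .\qedhere
\]
\end{proof}

\section{Unbounded failure of rational dilation on the tetrablock}\label{sec:tetra}

We keep the notation of Section \ref{sec:tube}, with $\varepsilon$ as in Theorem \ref{thm:contractive}. Homomorphisms act entrywise on matrix functions.

\subsection{The test function}
Define $\Theta\in M_k(\A)$ by
\[
\Theta(\zeta)=\sum_{l=1}^n\big(e^{iv_l\cdot\zeta}+e^{i(\iota v_l)\cdot\zeta}\big)B_l .
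\]
All the exponentials have modulus at most $1$ on $\overline{\mathcal S}$, so $\|\Theta\|\le2\sqrt n$ by \eqref{eq:hilb}. Moreover,
\begin{equation}\label{eq:Theta}
\Theta(\iota\zeta)=\Theta(\zeta),\qquad\Theta(\zeta+i\be/R)=e^{-1}\Theta(\zeta).
\end{equation}

\begin{lem}\label{lem:lower}
$\|\pi(\Theta)\|\ge\varepsilon^2s(B)$.
\end{lem}

\begin{proof}
The set $\Delta=\Lambda\cap(\delta\be-\Lambda)\subseteq V$ has positive measure, and $\Delta-\delta\be=-\Delta$. Let $g\in L^2[\Delta]$, and let $v$ be one of the $2n$ points $v_l,\iota v_l$. Then $\bar\chi_je^{iv\cdot x}g$ has its frequencies in $v-v_j-\Delta$. This set lies in $-V$ if $v=v_j$. Otherwise its points have $|\xi'|>3$, so it misses $-V$.

Thus $\tau_j(e^{iv\cdot\zeta})g$ equals $e^{-i\delta x_0}g$ if $v=v_j$, and is zero otherwise. On the functions with frequencies in $\Delta$, the $(3,1)$ block of $\pi(\Theta)$ is therefore
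\[
\varepsilon^2\,D^{-1}e^{-i\delta x_0}D\otimes\sum_jB_j\otimes B_j .
\]
The operator $D^{-1}e^{-i\delta x_0}D=e^{\delta}e^{-i\delta x_0}$ is $e^\delta$ times an isometry, and the lemma follows.
\end{proof}

\subsection{Passage to the tetrablock}
Put
\[
Z(\zeta)=\begin{pmatrix}\zeta_0+\zeta_1&\zeta_2\\ \zeta_2&\zeta_0-\zeta_1\end{pmatrix},\qquad
\mathcal C(\zeta)=(Z(\zeta)-iI)(Z(\zeta)+iI)^{-1}.
\]
We have $\operatorname{Im}Z(\zeta)>0$ exactly when $\zeta\in\mathcal S$. So the Cayley transform $\mathcal C$ maps $\mathcal S$ biholomorphically onto $\mathcal R$. It carries $\iota$ to conjugation by $\operatorname{diag}(1,-1)$, which changes the sign of $W_{12}$. By Fact \ref{fact:E}(a),
\[
\Phi(\zeta)=q\big(\mathcal C(\zeta+i\be/R)\big)
\]
maps $\overline{\mathcal S}$ into $\E$, and its components $\Phi_1,\Phi_2,\Phi_3$ lie in $\A$.

\begin{prop}\label{prop:transfer}
The triple $\bT=(\pi(\Phi_1),\pi(\Phi_2),\pi(\Phi_3))$ is a tetrablock contraction. There are $k\times k$ matrix polynomials $F_N$ with
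\[
\|F_N\|_{\Eb}\le2\sqrt n,\qquad\liminf_{N\to\infty}\|F_N(\bT)\|\ge e^{-1}\varepsilon^2s(B).
\]
\end{prop}

\begin{proof}
For a polynomial $p$ we have $p(\bT)=\pi(p\circ\Phi)$. The first assertion follows from Theorem \ref{thm:contractive} and Fact \ref{fact:E}(b).

By \eqref{eq:Theta}, the bounded holomorphic function $\Theta\circ\mathcal C^{-1}$ on the balanced domain $\mathcal R$ is even in $W_{12}$. The Fej\'er means of its homogeneous expansion are matrix polynomials that are even in $W_{12}$. They are bounded by $2\sqrt n$ on $\mathcal R$, and they converge to $\Theta\circ\mathcal C^{-1}$ pointwise. Since $W_{12}^2=W_{11}W_{22}-\det W$, they have the form $F_N\circ q$ for matrix polynomials $F_N$. Fact \ref{fact:E}(a) gives $\|F_N\|_{\Eb}\le2\sqrt n$.

By \eqref{eq:Theta} again, $F_N\circ\Phi\to e^{-1}\Theta$ boundedly and pointwise on $\R^3$. Hence $F_N(\bT)\to e^{-1}\pi(\Theta)$ strongly, and Lemma \ref{lem:lower} applies.
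\end{proof}

\subsection{Passage to finite dimensions}

\begin{lem}\label{lem:finite}
Let $\bT$ be a tetrablock contraction and $F$ a $k\times k$ matrix polynomial with $\|F(\bT)\|>K$. Then $\|F(\bT')\|>K$ for some tetrablock contraction $\bT'$ consisting of nilpotent matrices.
\end{lem}

\begin{proof}
Let $U$ be the bilateral shift on $\ell_2(\mathbb Z)$, and let $J_N$ be its compression to the coordinates $-N,\dots,N$. Put
\[
\bT^{(N)}=(T_1\otimes J_N,\ T_2\otimes J_N,\ T_3\otimes J_N^2).
\]
For every matrix polynomial $G$, the operator $G(\bT^{(N)})$ is a compression of $G(T_1\otimes U,T_2\otimes U,T_3\otimes U^2)$. Its norm therefore increases, as $N\to\infty$, to
\[
\max_{\lambda\in\T}\|G(\lambda T_1,\lambda T_2,\lambda^2T_3)\| .
\]
The set $\Eb$ is invariant under $x\mapsto(\lambda x_1,\lambda x_2,\lambda^2x_3)$ for $\lambda\in\T$. Taking $G$ scalar shows that every $\bT^{(N)}$ is a tetrablock contraction. Taking $G=F$, we find $N$ and a unit vector $u=(u_1,\dots,u_k)$ with $\|F(\bT^{(N)})u\|>K$.

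All monomials of degree greater than $2N$ vanish at $\bT^{(N)}$. So the invariant subspace generated by $u_1,\dots,u_k$ is finite dimensional. Let $\bT'$ be the restriction of $\bT^{(N)}$ to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition \ref{prop:transfer} to the family in Lemma \ref{lem:families}(c), and put $c_0=\varepsilon^2/6000$. Since $2048e<6000$, we obtain a $k\times k$ matrix polynomial $F$ with $\|F\|_{\Eb}\le1$ and $\|F(\bT)\|>c_0\sqrt k$. Lemma \ref{lem:finite} replaces $\bT$ by a triple of nilpotent matrices.

The direct sum of these triples over all $k$ is a tetrablock contraction, by Fact \ref{fact:E}(b). It has $K_k\ge c_0\sqrt k$ for every $k$, so it is not similar to a triple with a rational dilation.
\end{proof}

\begin{rem}
Suppose that $i:\Eb\to\Omega$ and $r:\Omega\to\Eb$ are linear maps with $r\circ i=\mathrm{id}$. If $\bT$ is a tetrablock contraction, then $\Omega$ is a spectral set for $i(\bT)$. Composing test functions with $r$ gives $K_k(i(\bT))\ge K_k(\bT)$. Such retractions are used in \cite{GMPP1} for the sets $\Gamma_{1,n}$ and in \cite[Section 2]{PT} for the closed hexablock. So Theorem \ref{thm:A} holds for these sets too.
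\end{rem}

\section{Parrott homomorphisms and rational dilation on general compact sets}\label{sec:parrott}

A Parrott tuple \eqref{eq:parrott} has joint spectrum $\{w\}$. For $f\in\Rat(\Omega)$ with $f(w)=0$, the only nonzero block of $f(\bT)$ is the corner $\sum_l\partial_lf(w)A_l$. The following reduction is well known; compare \cite{Mis,Pau} and \cite[Lemma 3.1]{MR}.

\begin{lem}\label{lem:mobius}
Let $\operatorname{sp}(\bT)\subseteq\Omega$ and $w\in\Omega$. Suppose that $\|G(\bT)\|\le1$ for all $G\in M_k(\Rat(\Omega))$ with $G(w)=0$ and $\|G\|_\Omega\le1$. Then $K_k(\bT)=1$.
\end{lem}

\begin{proof}
For a strict contraction $a$, the M\"obius map
\[
\varphi_a(X)=(I-aa^*)^{-1/2}(X-a)(I-a^*X)^{-1}(I-a^*a)^{1/2}
\]
preserves the closed operator unit ball and has inverse $\varphi_{-a}$. Let $\|F\|_\Omega<1$ and $a=F(w)$. Then $G=\varphi_a(F)$ satisfies the hypothesis, so $F(\bT)=\varphi_{-a\otimes I}(G(\bT))$ is a contraction.
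\end{proof}

\subsection{Maps into the ball with maximal Jacobian}
Fix a compact set $\Omega\subseteq\C^m$, a point $w\in\Int\Omega$ and an integer $1\le n\le m$. For $f\in\Rat(\Omega)$, let $\partial f$ be the row $(\partial_1f(w),\dots,\partial_nf(w))$. Let $\mathcal G$ be the set of columns $G\in\Rat(\Omega)^n$ with $G(w)=0$ and $\sup_\Omega|G|\le1$. Write $\partial G\in M_n$ for the matrix with rows $\partial G_1,\dots,\partial G_n$, and let $\mathcal J$ be the closure of $\{\partial G:G\in\mathcal G\}$.

The set $\mathcal J$ is compact by Cauchy's estimates. It contains a positive multiple of the identity, because $\Omega$ is bounded. Choose $J\in\mathcal J$ with $|\det J|$ maximal. Then $J$ is invertible.

\begin{lem}\label{lem:john}
If $f\in\Rat(\Omega)$, $f(w)=0$ and $\|f\|_\Omega\le1$, then $|(\partial f)J^{-1}|\le\sqrt n$.
\end{lem}

\begin{proof}
Put $y=(\partial f)J^{-1}$. For $0<t<1$, let
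\[
L=\begin{pmatrix}\sqrt{1-t}\,I_n\\ \sqrt t\,y\end{pmatrix},\qquad X=(L^*L)^{-1/2}L^* .
\]
Then $X:\C^{n+1}\to\C^n$ is a contraction. For every $G\in\mathcal G$, the column $X\binom{\sqrt{1-t}\,G}{\sqrt t\,f}$ therefore belongs to $\mathcal G$. Letting $\partial G\to J$, we obtain $XLJ=(L^*L)^{1/2}J\in\mathcal J$. By maximality,
\[
1\ge\det L^*L=(1-t)^{n-1}\big(1-t+t|y|^2\big).
\]
Equality holds at $t=0$, and the derivative of the right side there is $|y|^2-n$. Hence $|y|^2\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $B_1,\dots,B_n\in M_k$ be a Hilbertian family with $n\le m$. Define
\[
A_l=n^{-1/2}\sum_{j=1}^n(J^{-1})_{lj}B_j\quad(l\le n),\qquad A_l=0\quad(l>n),
\]
and let $\bT$ be the tuple \eqref{eq:parrott}. If $f(w)=0$ and $\|f\|_\Omega\le1$, the corner of $f(\bT)$ is $n^{-1/2}\sum_j((\partial f)J^{-1})_jB_j$. It is a contraction by \eqref{eq:hilb} and Lemma \ref{lem:john}. By Lemma \ref{lem:mobius}, $\Omega$ is a spectral set for $\bT$.

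For $G\in\mathcal G$, the function $F=\sum_iG_iB_i$ has $\|F\|_\Omega\le1$, again by \eqref{eq:hilb}. The corner of $F(\bT)$ is
\[
n^{-1/2}\sum_{i,j}\big((\partial G)J^{-1}\big)_{ij}\,B_i\otimes B_j .
\]
Letting $\partial G\to J$ gives $K_k(\bT)\ge s(B)/\sqrt n$. The family in Lemma \ref{lem:families}(a) yields the bound $2/\sqrt3$. The family in Lemma \ref{lem:families}(b), with $n=m$, yields $\sqrt m/2$.
\end{proof}

\subsection{The smallest counterexample on the tetrablock}
The derivative estimate used below is one half of \cite[Proposition 2.1]{MR}. The test function is a specialization of the interpolation formula in \cite[Theorem 2.6]{MR}. The two-dimensional statement is a known general fact; see \cite{Ag90}. We verify all three directly.

\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{The scalar inequality.} All products $T_iT_j$ vanish, so $\operatorname{sp}(\bT)=\{0\}$. Let $f\in\Rat(\Eb)$ satisfy $f(0)=0$ and $\|f\|_{\Eb}\le1$, and let $(c_1,c_2,c_3)$ be its gradient at $0$. For $u,v\in\T$, the discs $\lambda\mapsto(u\lambda,v\lambda,uv\lambda^2)$ and $\lambda\mapsto(0,0,\lambda)$ map $\mathbb D$ into $\E$. The Schwarz lemma gives $|c_1|+|c_2|\le1$ and $|c_3|\le1$. With $t=|c_2|\in[0,1]$,
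\[
\|f(\bT)\|^2=\tfrac34|c_1|^2+\tfrac14|c_2+c_3|^2\le\tfrac34(1-t)^2+\tfrac14(1+t)^2=1-t+t^2\le1 .
\]
By Lemma \ref{lem:mobius}, $\bT$ is a tetrablock contraction.

\textbf{The matrix inequality.} Since $|x_1|\le1$ on $\Eb$, the row
\[
F(x)=\Big(\frac{\sqrt3}{2}\,x_1,\ \frac{2x_2+4x_3-3x_1x_2}{4+2x_1}\Big)
\]
has entries in $\Rat(\Eb)$. At a point $x=(z,\lambda\bar z,\lambda)$ of the Shilov boundary, with $r=|z|$,
\[
1-|F(x)|^2=\frac{(4-3r^2)|2+z|^2-|4-3r^2+2\bar z|^2}{4|2+z|^2}=\frac{3r^2(1-r^2)}{|2+z|^2}\ge0 .
\]
So $\|F\|_{\Eb}\le1$ by Fact \ref{fact:E}(c). On the other hand, $F(\bT)=(\frac34e_{13},\frac34e_{12})$ has norm $3/(2\sqrt2)$. Adding a zero row to $F$ gives the bound on $K_2(\bT)$.

\textbf{Dimension at most two.} Let $\bT$ now be a tetrablock contraction on a space of dimension at most two, and let $w\in\Eb$ be a joint eigenvalue. A commutative subalgebra of $M_2$ has dimension at most two, so the proper ideal $\{f(\bT):f(w)=0\}$ has dimension at most one. Thus, for $f(w)=0$, we can write $f(\bT)=\ell(f)N$, where $\|N\|=1$ and $\ell$ is a linear functional of norm at most $1$. If $G=(g_{ij})$ vanishes at $w$, then
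\[
\|G(\bT)\|=\|(\ell(g_{ij}))\|=\sup_{|u|=|v|=1}|\ell(\langle Gu,v\rangle)|\le\|G\|_{\Eb}.
\]
Lemma \ref{lem:mobius} gives $K_k(\bT)=1$ for all $k$, and Arveson's theorem provides the dilation.
\end{proof}

\end{document}
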